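\documentclass[11pt]{amsart}

\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Eis}{\mathsf{E}}
\newcommand{\uu}{\mathsf{u}}
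\newcommand{\vv}{\mathsf{v}}
\newcommand{\Serre}{\mathsf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}

\title{The Betti numbers of $\Mbar_{g,n}(G/P,\beta)$ in genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that the moduli space of stable maps of genus one to any
  flag variety $G/P$ has pure cohomology. We determine the
  $S_n$-equivariant Betti and Hodge numbers of
  $\Mbar_{g,n}(G/P,\beta)$ in genus zero for every $G$, and in genus
  one whenever $G$ has no factor of type $G_2$, $F_4$ or $E_8$.
\end{abstract}

\maketitle

Let $G$ be a complex semisimple group of adjoint type, let $X=G/P$ be
a flag variety, and let $\Mbar_{g,n}(X,\beta)$ be the moduli space of
stable maps to $X$. Getzler and Pandharipande \cite{GP} found its Betti
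numbers when $g=0$ and $X$ is a projective space. In this paper, we
extend their theorem to flag varieties and to genus one. Cohomology has
rational coefficients, so it is the same for the stack and for its
coarse moduli space.

In genus zero the stack is smooth and proper, and its Betti numbers may
be found by cutting it into strata. In genus one it is usually
singular, with components of different dimensions; for general $X$,
even nonconstant maps from smooth curves can be obstructed.
Nevertheless, we prove in Theorem~\ref{purity} that \emph{for every
  flag variety $X$ and all $n$, $\beta$ and $i$, the Hodge structure
  $H^i(\Mbar_{1,n}(X,\beta))$ is pure of weight $i$}. In both genera,
the Betti and Hodge numbers are therefore determined by the Serre
characteristic
\begin{equation*}
  \Serre(Y)=\sum_{i,a,b}(-1)^i\,\ch\bigl(H^i_c(Y)^{a,b}\bigr)\,\uu^a\vv^b .
\end{equation*}
Here $\ch$ is the Frobenius characteristic of a representation of
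$S_n$, a polynomial in the power sums $p_1,p_2,\dots$. We put
$q=\uu\vv$, and calculate the series
\begin{equation*}
  \MM_g=\sum_{n,\beta}z^\beta\,\Serre\bigl(\Mbar_{g,n}(X,\beta)\bigr),
  \qquad g=0,1 .
\end{equation*}

Fix a maximal torus and a Borel subgroup $T\subset B=TN\subset P$, and
let $\CB=G/B$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots,
$s_1,\dots,s_r\in W$ the simple reflections, and $\rho$ half the sum of
the positive roots. Let $W_P$ be the Weyl group of $P$, let $W^P$ be
the set of shortest representatives for $W/W_P$, and let $I(w)$ be the
set of roots $\alpha>0$ with $w\alpha<0$. For any flag variety, we
write $[G/P]=\sum_{w\in W^P}q^{\ell(w)}$. The group $H_2(X,\Z)$ is the
quotient of the coroot lattice by the $\alpha_i^\vee$ with $s_i\in
W_P$. Thus an element $\mu$ of the coroot lattice defines a monomial
$z^\mu$, and we put
\begin{equation*}
  y^\mu=q^{\langle\rho,\mu\rangle}z^\mu,\qquad y_\alpha=y^{\alpha^\vee}.
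\end{equation*}
Let $\psi_d$ be the substitution $q\mapsto q^d$, $z^\mu\mapsto
z^{d\mu}$, $p_j\mapsto p_{dj}$.

Maps from $\P^1$ to $X$ are counted by the rational function
\begin{equation}\label{Z0}
  Z_0=\sum_{w\in W^P}c_w,\qquad
  c_w=\prod_{\alpha\in I(w)}\frac{q-y_\alpha}{1-qy_\alpha}.
\end{equation}
There is a unique series $\mm$ without constant term such that
\begin{equation}\label{rooted}
  q(q-1)\,\mm=\frac{Z_0}{[X]}\,\Phi-1-qt,\qquad\text{where}\quad
  t=p_1+\mm,\quad \Phi=\prod_{d\ge1}(1+\psi_dt)^{n_d},
\end{equation}
and the exponents are defined by $\sum_{d|j}dn_d=q^j$. Indeed, give
$p_d$ degree $d$ and each variable $z$ degree $1$; then each
homogeneous part of the right side involves only terms of $\mm$ of
lower degree. For every flag variety, we show that
\begin{equation}\label{M0}
  \MM_0=\frac{[X]}{q+1}\Bigl(\mm-\frac q2\,(\mm^2-\psi_2\mm)
  -\frac12\,(p_1^2+p_2)\Bigr).
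\end{equation}

In genus one, we must count maps from an elliptic curve to $X$. Suppose
that $G$ has no factor of type $G_2$, $F_4$ or $E_8$. Every nonempty
subdiagram of its Dynkin diagram then has a minuscule coweight, so we
may number the simple roots in such a way that
\begin{equation}\label{order}
  \text{$\alpha_i$ has coefficient $0$ or $\pm1$ in every root in the
    span of $\alpha_i,\dots,\alpha_r$.}
\end{equation}
Let $\lambda_1,\dots,\lambda_r$ be the fundamental coweights, and let
$W_i=\langle s_i,\dots,s_r\rangle$. An elliptic curve with $\eta$
points over a field with $q$ elements has zeta function
$\zeta(y)=1+\eta y/\bigl((1-y)(1-qy)\bigr)$. We prove in
Theorem~\ref{elliptic} that its maps to $X$ are counted by
\begin{equation}\label{Z1}
  Z_1=[\CB]\sum_{w\in W^P}\frac1{D_{1,w}\cdots D_{r,w}}
  \prod_{\alpha\in I(w)}\frac{\zeta(y_\alpha)}{\zeta(y_\alpha/q)},
  \qquad
  D_{i,w}=\sum_{\mu\in W_i\lambda_i}y^{w^{-1}(\lambda_i-\mu)} .
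\end{equation}
This leads to the formula
\begin{equation}\label{M1}
  \begin{split}
    \MM_1=\int\frac{Z_1\Phi_1-[X]}{\eta}
    &-\frac12\sum_{d\ge1}\frac{\varphi(d)}{d}\,\tr_d\log(1-\psi_dK)\\
    &+\frac14\Bigl(\bigl\langle\delta+J,\,(1-\psi_2K)^{-1}(\delta+J)
    \bigr\rangle-[X]\Bigr),
  \end{split}
\end{equation}
in which $\varphi$ is Euler's function. The functional $\int$, given in
\eqref{ES}, sums over elliptic curves. The other two terms account for
cycles of rational curves, and are evaluated in the Hecke algebra of
$W$. The notation $\tr_d$, $\delta$, $\langle\ ,\ \rangle$ is explained
in Section~\ref{hecke}, and $\Phi_1$, $K$, $J$ in
Section~\ref{stable}. Formulas \eqref{M0} and \eqref{M1} are proved in
Theorem~\ref{main}.

One case is left open in genus one. For $G_2$, $F_4$ and $E_8$ we prove
purity and calculate the contribution of the cycles, but we have no
formula for $Z_1$. We make no claim about genus greater than one.

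\subsection*{Related work}

The method of \cite{GP} was extended to Grassmannians by Bagnarol
\cite{Bagnarol}. Calculations in genus zero and low degree are found in
\cite{LM,Zhuang}. Manin \cite{Manin} summed over trees for arbitrary
$G/P$, and obtained \eqref{rooted} and \eqref{M0} without the terms in
$\psi_d$ and $p_d$, $d>1$; his series gives orbifold virtual classes
rather than Betti numbers. The class of a space of maps from $\P^1$ to
the complete flag variety is studied in \cite{BEMSV}.

Kannan and Song calculated the equivariant topological Euler
characteristic of $\Mbar_{1,n}(\P^r,d)$ in \cite{KS1}, and treated
higher genus and other targets with torus action in \cite{KS2}. In
\cite{KS3}, they found the Serre characteristic of the space of maps
from smooth curves of genus one to $\P^r$. Song \cite{Song} gave
generators for the pure part of the homology of $\Mbar_{1,n}(\P^r,d)$.

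We use several known ideas. Points of flag varieties over global fields
are counted by Eisenstein series \cite{Harder,FMT}. Our sum over trees
is that of \cite{GP}, and our sum over cycles is a matrix version of
Getzler's semi-classical formula \cite{Getzler:semi,Petersen}. Oprea
\cite{Oprea} applied the Bia\l ynicki-Birula decomposition to stable
maps of genus zero. The last step in the proof of purity is borrowed
from Springer theory, which has an analogue for bundles on elliptic
curves \cite{BZN}. In type $A$, the recursion behind \eqref{Z1} has the
same form as one which Garbali and Zinn-Justin \cite{GZ} found for a
partition function related to the commuting scheme.

\section{Hecke algebras}\label{hecke}

In Sections \ref{hecke}--\ref{stable}, the group $G$ is split over a
field $k$ with $q$ elements, $k_d$ is the extension of degree $d$, and
$\sigma$ is the Frobenius map. Let $b_0$ be the base point of $\CB$.

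The Hecke algebra $\CH(q)$ has basis $T_w$, $w\in W$, with relations
$(T_{s_i}+1)(T_{s_i}-q)=0$, and $T_vT_w=T_{vw}$ when the lengths add.
It is the algebra of $G(k)$-invariant matrices indexed by $\CB(k)$: the
entry $T_w(b,b')$ is $1$ if $(b,b')$ has relative position $w$, and $0$
otherwise. Transposition is given by $T_w^*=T_{w^{-1}}$. Let
$\tau(h)=h(b_0,b_0)$ be the coefficient of $T_1$ in $h$, and put
$\Pi=\sum_{w\in W_P}T_w$.

We regard an invariant matrix indexed by $X(k)$ as an element of
$\CH(q)$, by pulling it back to $\CB(k)$ and dividing by $[P/B]$. This
respects products, and takes the identity matrix to $\Pi/[P/B]$. When
$q$ is an indeterminate, we extend $\psi_d$ to a homomorphism
$\CH(q)\to\CH(q^d)$ fixing each $T_w$.

For an invariant matrix $K$ indexed by $X(k_d)$, define
\begin{equation*}
  \tr_d(K)=\sum_{x\in X(k_d)}K(x,\sigma x).
\end{equation*}
This is the restriction of the functional $h\mapsto\sum_bh(b,\sigma b)$
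on $\CH(q^d)$, whose value on $T_w$ is the number of $k_d$-points of a
Deligne--Lusztig variety. By \cite[Proposition 3.3.7]{DMR},
\begin{equation}\label{DL}
  \tr_d(T_w)=\sum_{\chi\in\operatorname{Irr}(W)}\chi_{q^d}(T_w)
  \sum_{\gamma}\langle\gamma,R_\chi\rangle\,\omega_\gamma^d\,\gamma(1).
\end{equation}
Here $\chi_{q^d}$ and $R_\chi$ are the character of $\CH(q^d)$ and the
almost character attached to $\chi$, the inner sum is over unipotent
characters of $G(k)$, and $\omega_\gamma$ is the root of unity in the
eigenvalue of Frobenius of $\gamma$. The multiplicities and roots of
unity are independent of $q$, and the degrees are polynomials in $q$
\cite{Lusztig}. Thus $\tr_d(T_w)$ is a polynomial in $q^{1/2}$ with
algebraic coefficients. Its value at every prime is an integer, so it
lies in $\Q[q]$.

\begin{lemma}\label{rotate}
  If $d$ is prime to both $q$ and $c$, then
  $\sum_{x\in X(k_d)}K(x,\sigma^cx)=\tr_d(K)$.
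\end{lemma}
\begin{proof}
  The algebra $\CH(q^d)$ is split semisimple over $\Q(\sqrt q)$
  \cite[Section 9.3]{GeckPfeiffer}. Decompose the functions on
  $\CB(k_d)$ as $\bigoplus V_\chi\otimes M_\chi$, where the $V_\chi$
  are its simple modules. Since $\sigma$ commutes with each $T_w$, it
  acts on $M_\chi$, with order dividing $d$. Its trace there lies in
  $\Q(\sqrt q)\cap\Q(e^{2\pi i/d})=\Q$. The trace of $\sigma^c$ is a
  Galois conjugate of this number, and so is equal to it.
\end{proof}

We also need functions on $\CB(k_2)$ which are invariant under $G(k)$.
Let $\one$ be the characteristic function of $\CB(k)$, and define a
linear functional on $\CH(q^2)$ by $\epsilon(T_w)=q^{\ell(w)}$. Then
\begin{equation}\label{pairing}
  (a\one)(b_0)=\epsilon(a),\qquad
  \sum_{b\in\CB(k_2)}(a\one)(b)\,(a'\one)(b)=[\CB]\,\epsilon(a^*a').
\end{equation}
The following is familiar from the theory of involutions in Weyl groups
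\cite{LV}.

\begin{lemma}\label{cyclic}
  Every $G(k)$-invariant function on $\CB(k_2)$ has the form $a\one$
  with $a\in\CH(q^2)$.
\end{lemma}
\begin{proof}
  The stabilizer of a pair of flags is connected. By Lang's theorem,
  the orbits of $G(k)$ are therefore the sets $O_w$ of flags $b$ for
  which $(b,\sigma b)$ has position $w$, where $w$ is an involution. We
  treat their characteristic functions by induction on $\ell(w)$,
  starting from $O_1=\CB(k)$.

  Choose a simple reflection $s$ with $sw<w$. The only other involution
  in $\langle s\rangle w\langle s\rangle$ is its shortest element $w'$.
  Let $l$ be the line of type $s$ through a point of $O_w$. The pairs
  in $l\times\sigma l$ with position $w'$ form a point or a projective
  line, which is preserved by the twisted Frobenius map
  $(b,b')\mapsto(\sigma b',\sigma b)$. This map has a fixed point
  there, so $l$ meets $O_{w'}$. Hence $1+T_s$ takes the characteristic
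  function of $O_{w'}$ to an invariant function supported on $O_w\cup
  O_{w'}$ and nonzero on $O_w$.
\end{proof}

For functions on $X(k_2)$, put $\langle A,A'\rangle=\sum_xA(x)A'(x)$,
and let $\delta$ be the characteristic function of $X(k)$. The pullback
of $\delta$ to $\CB(k_2)$ is $\Pi\one/[P/B]$. If $A$ and $A'$ pull back
to $a\one$ and $a'\one$, then \eqref{pairing} gives
\begin{equation}\label{pairingX}
  \langle A,A'\rangle=\frac{[\CB]}{\psi_2[P/B]}\,\epsilon(a^*a').
\end{equation}

Finally, let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression for an
element of $W^P$. The roots $\gamma_j=s_{i_l}\cdots
s_{i_{j+1}}\alpha_{i_j}$ are the elements of $I(w)$. Multiplying from
left to right, we put
\begin{equation*}
  \pi_w=\prod_{j=1}^l
  \frac{(1-y_{\gamma_j})T_{s_{i_j}}+(q-1)y_{\gamma_j}}{q-y_{\gamma_j}} .
\end{equation*}
This operator fixes the constant functions.

\section{Maps from smooth curves of genus zero and one}\label{maps}

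Let $C$ be a smooth, projective, geometrically connected curve of genus
$g$ over $k$, with function field $F$ and zeta function $\zeta_C$. Let
$\bA$ be the ring of adeles, let $\bO=\prod_x\CO_x$, and let $\varpi_x$
be a uniformizer at $x$. For the sake of an induction, we allow $G$ to
be reductive in this section. We treat $\mu\mapsto z^\mu$ as a
homomorphism from the cocharacters of $T$ to the positive reals, equal
to $1$ on $\alpha_i^\vee$ if $s_i\in W_P$, and sufficiently small on
the other simple coroots. All sums and integrals below then converge
absolutely, and identities for all such $z$ give identities of power
series.

Using the Iwasawa decomposition, define the local height by
\begin{equation*}
  \hh_x(\kappa\,\varpi_x^\mu\,n)=z^{-\deg(x)\mu},\qquad
  \kappa\in G(\CO_x),\quad n\in N(F_x).
\end{equation*}
We have $\hh_x(ab)=\hh_x(a)\hh_x(b)$ for $b\in P(F_x)$. The product
$\hh=\prod_x\hh_x$ is invariant under $G(\bO)$ on the left and $P(F)$
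on the right. An element $\gamma\in G(F)/P(F)$ is the same as a map
$f:C\to X$, and $\hh(\gamma)=z^{\beta(f)}$, where $\beta(f)=f_*[C]$.
Hence the Eisenstein series
\begin{equation*}
  \Eis(a)=\sum_{\gamma\in G(F)/P(F)}\hh(a\gamma),\qquad
  a\in G(\bO)\backslash G(\bA)/G(F),
\end{equation*}
satisfies $\Eis(1)=\sum_{f}z^{\beta(f)}$.

Let $N_w=N\cap wN^-w^{-1}$, and choose representatives of $W$ in
$G(k)$. For $a\in G(F_x)$, let $\bar a$ be the reduction of $aP$ modulo
$\varpi_x$. We recall the formula of Gindikin and Karpelevich, as
refined by Casselman \cite[Section 3]{Casselman}.

\begin{lemma}\label{GK}
  Let $x$ have degree $d$, give $\CO_x$ volume $1$, and let $\phi$ be a
  function on $X(k_d)$, which we also regard as a function on
  $\CB(k_d)$. For $w\in W^P$,
  \begin{equation*}
    \int_{N_w(F_x)}\hh_x(nw)\,\phi(\overline{nw})\,dn
    =\psi_d\Bigl(\prod_{\alpha\in I(w)}\frac{1-y_\alpha/q}{1-y_\alpha}\Bigr)
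    \cdot\bigl(\psi_d(\pi_w)\phi\bigr)(b_0).
  \end{equation*}
\end{lemma}
\begin{proof}
  We may assume that $d=1$. For any positive character $y$ and any
  function $\phi$ on $\CB(k)$, put $f_{y,\phi}(\kappa\varpi_x^\mu n)=
  q^{\langle\rho,\mu\rangle}y^{-\mu}\phi(\kappa b_0)$. Let $\alpha$ be
  a simple root with $y_\alpha<1$, reflection $s$ and root subgroup
  $u_\alpha$. We claim that
  \begin{equation*}
    \int_{F_x}f_{y,\phi}(a\,u_\alpha(c)s)\,dc=f_{sy,\phi'}(a),\qquad
    \phi'=\Bigl(q^{-1}T_s+\frac{(1-q^{-1})y_\alpha}{1-y_\alpha}\Bigr)\phi .
  \end{equation*}
  Both sides transform in the same way under $B(F_x)$, so we may take
  $a\in G(\CO_x)$. The integral over $\CO_x$ gives the term
  $q^{-1}T_s$. If $c$ has a pole of order $j$, then
  $u_\alpha(c)s\in\kappa\varpi_x^{-j\alpha^\vee}N(F_x)$, where the
  reduction of $\kappa$ fixes $b_0$. These $c$ contribute
  $(1-q^{-1})y_\alpha^j$, which proves the claim. Now write
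  $nw=u_{\alpha_{i_1}}(c_1)s_{i_1}\cdots u_{\alpha_{i_l}}(c_l)s_{i_l}$,
  and integrate over $c_l,\dots,c_1$ in turn.
\end{proof}

Give $\bA/F$ volume $1$, so that $\bO$ has volume $q^{1-g}$. Taking the
product over all $x$, we obtain
\begin{equation}\label{Cw}
  C_w:=\int_{N_w(\bA)}\hh(nw)\,dn
  =\prod_{\alpha\in I(w)}q^{1-g}\,
  \frac{\zeta_C(y_\alpha)}{\zeta_C(y_\alpha/q)} .
\end{equation}
For $C=\P^1$, this is the function $c_w$ of \eqref{Z0}.

Fix $\xi\in\P^1(k_2)\setminus\P^1(k)$. Summing over maps $f:\P^1\to X$
defined over $k$, we form an invariant matrix indexed by $X(k)$ and an
invariant function on $X(k_2)$:
\begin{equation*}
  R(x,x')=\sum_{f(0)=x,\ f(\infty)=x'}z^{\beta(f)},\qquad
  A(x)=\sum_{f(\xi)=x}z^{\beta(f)} .
\end{equation*}

\begin{proposition}\label{rational}
  We have $\sum_{f:\P^1\to X}z^{\beta(f)}=Z_0$, and
  \begin{equation*}
    R=\frac1{[P/B]}\sum_{w\in W^P}c_w\,\tau(\pi_w\Pi)\,\pi_w\Pi .
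  \end{equation*}
  The linear equations
  \begin{equation}\label{linear}
    \epsilon(T_va)=\sum_{w\in W^P}c_w\,
    \tau\bigl(T_v\,\Pi\,\psi_2(\pi_w)^*\bigr),\qquad v\in W,
  \end{equation}
  have a solution $a\in\CH(q^2)[[z]]$, and for any solution, $a\one$ is
  the pullback of $A$.
\end{proposition}
\begin{proof}
  For finitely many closed points $x$, choose a function $\phi_x$ on
  $X(k(x))$ which is invariant under $B(k(x))$. Insert the factor
  $\prod_x\phi_x(\overline{a_x\gamma})$ into the sum defining
  $\Eis(a)$. The resulting function is still invariant under $N(\bO)$
  on the left. Since $H^1(\P^1,\CO)=0$, we have $N(\bA)=N(\bO)N(F)$, so
  its value at $1$ equals its integral over $N(\bA)/N(F)$. Unfolding
  this integral by the Bruhat decomposition
  $G(F)/P(F)=\bigsqcup_{w\in W^P}N_w(F)w$, and applying Lemma~\ref{GK},
  we find that
  \begin{equation*}
    \sum_fz^{\beta(f)}\prod_x\phi_x(f(x))
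    =\sum_{w\in W^P}c_w\prod_x\bigl(\psi_{\deg x}(\pi_w)\phi_x\bigr)(b_0).
  \end{equation*}
  With no points, this is $Z_0$. To obtain $R$, let $\phi_0$ be the
  characteristic function of the base point, and $\phi_\infty$ that of
  an arbitrary Schubert cell.

  Next take the point $\xi$ alone, with $\phi_\xi=(T_v\Pi)(b_0,-)$. By
  Lemma~\ref{cyclic}, the pullback of $A$ has the form $a\one$, and the
  identity becomes \eqref{linear}. If $a'$ is a coefficient of the
  difference of two solutions, then $\epsilon(a'^*a')=0$, and
  $a'\one=0$ by \eqref{pairing}.
\end{proof}

The system \eqref{linear} is solvable for all prime powers $q$, hence
also when $q$ is an indeterminate.

On an elliptic curve, $H^1(\CO)\ne0$, and $\Eis(1)$ is no longer equal
to a constant term. We remove this obstruction by a minuscule Hecke
modification.

\begin{theorem}\label{elliptic}
  Assume \eqref{order}, and let $(E,o)$ be an elliptic curve over $k$
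  with $\eta$ points. Then
  \begin{equation*}
    \sum_{f:E\to X}z^{\beta(f)}=Z_1 .
  \end{equation*}
  Moreover, the expression \eqref{Z1} lies in $\Q(q)[\eta][[z]]$, and
  is congruent to $[X]$ modulo $\eta$.
\end{theorem}
\begin{proof}
  We use induction on $r$, keeping $T$ and the cocharacters $\lambda_i$
  fixed; there is nothing to prove for a torus. Put $\lambda=\lambda_1$
  and $\varpi=\varpi_o$. Let $Q=LU$ be the standard parabolic subgroup
  whose Levi factor has simple roots $\alpha_2,\dots,\alpha_r$. All
  roots of $U$ take the value $1$ on $\lambda$, so $U$ is a vector
  group. Let $\Omega$ be the set of shortest representatives for
  $W_2\backslash W/W_P$. For $w\in\Omega$, the group $P_w=L\cap
  wPw^{-1}$ is a standard parabolic subgroup of $L$, and $N_w$ is a
  complement in $U$ to $U\cap wPw^{-1}$. The roots of $N_w$ have sum
  $\rho-w\rho$, so $\ell(w)=\langle\rho-w\rho,\lambda\rangle$. We will
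  calculate $\Eis(\varpi^\lambda)$ in two ways.

  Let $G_1$ be the kernel of $G(\CO_o)\to G(k)$. Since $\lambda$ is
  minuscule, $\varpi^\lambda G_1\varpi^{-\lambda}\subset G(\CO_o)$.
  Also, $G(\CO_o)=G_1G(k)$, and an element of $G(k)$ placed at $o$
  differs from the same element of $G(F)$ only by integral factors at
  the other places. Therefore $\Eis(\varpi^\lambda\kappa)$ is
  independent of $\kappa\in G(\CO_o)$. On the other hand, the Iwasawa
  decomposition shows that
  \begin{equation*}
    \int_{G(\CO_o)}\hh(\varpi^\lambda\kappa a)\,d\kappa=\theta\,\hh(a),
    \qquad\text{where}\quad
    \theta=\int_{G(\CO_o)}\hh_o(\varpi^\lambda\kappa)\,d\kappa
  \end{equation*}
  and $G(\CO_o)$ has volume $1$. It follows that
  \begin{equation}\label{first}
    \Eis(\varpi^\lambda)=\theta\,\Eis(1).
  \end{equation}
  The integrand of $\theta$ depends only on the image of $\kappa$ in
  $Q(k)\backslash X(k)$. The orbit of $w\in\Omega$ has
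  $q^{\ell(w)}[L/P_w]$ points, and there the integrand is
  $z^{-w^{-1}\lambda}$. We may equally well calculate with $\CB$ in
  place of $X$. The two calculations give
  \begin{equation}\label{theta}
    q^{-\langle\rho,\lambda\rangle}\theta
    =\frac1{[X]}\sum_{w\in\Omega}[L/P_w]\,y^{-w^{-1}\lambda}
    =\frac1{[G/Q]}\sum_{\mu\in W\lambda}y^{-\mu}.
  \end{equation}

  For the second calculation, observe that
  $\varpi^{-\lambda}U(\bO)\varpi^\lambda$ consists of the adelic
  vectors with at most a simple pole at $o$. As $H^1(E,\CO(o))=0$, this
  group maps onto $U(\bA)/U(F)$. Hence $\Eis(\varpi^\lambda u)$ is
  independent of $u\in U(\bA)$. Integrating over $U(\bA)/U(F)$, and
  unfolding along the orbits of $Q(F)$ on $X(F)$, we obtain
  \begin{equation*}
    \Eis(\varpi^\lambda)=\sum_{w\in\Omega}\ \sum_{\gamma\in L(F)/P_w(F)}
    f_w(\varpi^\lambda\gamma),\qquad
    f_w(l)=\int_{U(\bA)/(U\cap wPw^{-1})(\bA)}\hh(luw)\,du .
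  \end{equation*}
  The function $f_w$ on $L(\bA)$ is invariant under $L(\bO)$ on the
  left and $(N\cap L)(\bA)$ on the right. The integral may be taken
  over $N_w(\bA)$. Moving an element of $T(\bA)$ past the variable of
  integration, we see that $f_w$ is $C_w$ times the height on $L(\bA)$
  with parameter
  \begin{equation*}
    z_w^\mu=q^{-\langle\rho-w\rho,\mu\rangle}z^{w^{-1}\mu}
    =q^{-\langle\rho,\mu\rangle}y^{w^{-1}\mu}.
  \end{equation*}
  If $\alpha$ is a simple root of $L$, then $w^{-1}\alpha$ is either a
  simple root of the Levi factor of $P$, or a positive root outside
  this factor. Thus $z_w$ is a parameter of the allowed kind for
  $(L,P_w)$; let $\Eis_w$ be the corresponding Eisenstein series. Since
  $\varpi^\lambda$ is central in $L(\bA)$,
  \begin{equation*}
    \Eis(\varpi^\lambda)=q^{\langle\rho,\lambda\rangle}
    \sum_{w\in\Omega}C_w\,y^{-w^{-1}\lambda}\,\Eis_w(1).
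  \end{equation*}
  Comparison with \eqref{first} and \eqref{theta} yields
  \begin{equation}\label{recursion}
    \Eis(1)=[G/Q]\sum_{w\in\Omega}\frac{C_w}{D_{1,w}}\,\Eis_w(1),
    \qquad
    [X]=[G/Q]\sum_{w\in\Omega}\frac{[L/P_w]}{D_{1,w}} .
  \end{equation}

  By induction, $\Eis_w(1)$ is given by \eqref{Z1} for $(L,P_w)$, with
  $y^\mu$ replaced by $y^{w^{-1}\mu}$. Each element of $W^P$ is
  uniquely a product $vw$, where $w\in\Omega$ and $v$ is a shortest
  representative for $W_2/W_{P_w}$. We have $I(vw)=I(w)\sqcup
  w^{-1}I(v)$, and $D_{1,vw}=D_{1,w}$ because $v$ fixes $\lambda$. The
  first identity in \eqref{recursion} therefore gives \eqref{Z1}. When
  $\eta=0$ we have $\zeta=1$, and the second identity shows in the same
  way that $Z_1=[X]$.

  Lastly, $w^{-1}W_i\lambda_i$ is an orbit of a reflection subgroup, so
  it has a greatest element in the dominance order. Factoring out the
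  corresponding term of $D_{i,w}$ shows that
  $1/D_{i,w}\in\Q(q)[[z]]$.
\end{proof}

\section{Stable maps over a finite field}\label{stable}

Consider stable maps over $k$ whose markings are unordered, so that
they form a finite set of closed points of the curve. Give such a map
the weight
\begin{equation*}
  \frac{z^\beta}{|\Aut|}\prod_{x\text{ marked}}p_{\deg x},
\end{equation*}
and let $\#\MM_g$ be the sum of the weights over all isomorphism
classes of genus $g$. The identities of this section are asserted
coefficient by coefficient, for $k$ of characteristic sufficiently
large in terms of $n$ and $\beta$.

\begin{proposition}\label{count0}
  The series $\#\MM_0$ equals the right side of \eqref{M0}.
\end{proposition}
\begin{proof}
  A rooted map is a stable map of genus zero with an additional
  rational marking, the root, which is sent to a prescribed point of
  $X(k)$ and contributes no factor $p_1$. By homogeneity, the total
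  weight of the rooted maps does not depend on this point. We show by
  induction on the degree that it is $\mm$.

  The component containing the root is isomorphic to $(\P^1,\infty)$,
  which has $q(q-1)$ automorphisms. Its maps to $X$ contribute
  $Z_0/[X]$. At each closed point of $\A^1$ of degree $d$, we may do
  nothing, place a marking, or attach a rooted map over $k_d$. These
  decorations have weight $1+\psi_dt$. There are $n_d$ such points, so
  together they contribute $\Phi$. The unstable configurations are the
  constant maps with at most one decorated geometric point; their
  weight is $1+qt$. We obtain the recursion \eqref{rooted}.

  Stable maps with a distinguished vertex of the dual tree, fixed by
  Frobenius, are counted in the same way by
  \begin{equation*}
    \frac1{q^3-q}\Bigl(Z_0\,(1+t)\Phi-[X]\Bigl(1+(q+1)t
    +\binom{q+1}2t^2+\binom q2\psi_2t\Bigr)\Bigr).
  \end{equation*}
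  By \eqref{rooted}, $Z_0\Phi=[X](1+q^2t-q(q-1)p_1)$, and this
  expression simplifies to
  \begin{equation*}
    \frac{[X]}{q+1}\Bigl(\mm+\frac12(\mm^2-\psi_2\mm)
    -\frac12(p_1^2+p_2)\Bigr).
  \end{equation*}
  Maps with a distinguished fixed edge have weight
  $\frac12[X](\mm^2+\psi_2\mm)$, and those with a distinguished fixed
  oriented edge have weight $[X]\mm^2$. For any automorphism of a tree,
  the number of fixed vertices and edges exceeds the number of fixed
  oriented edges by $1$. Adding the first two series and subtracting
  the third gives \eqref{M0}.
\end{proof}

Write $\eta=(1-\omega)(1-\bar\omega)$, where $\omega\bar\omega=q$. The
decorations of an elliptic curve have weight
\begin{equation*}
  \Phi_1=\prod_{d\ge1}(1+\psi_dt)^{e_d},\qquad
  \sum_{d|j}de_d=(1-\omega^j)(1-\bar\omega^j).
\end{equation*}
Each $e_d$ lies in $\eta\,\Q[q,\eta]$. By Theorem~\ref{elliptic}, the
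coefficients of $(Z_1\Phi_1-[X])/\eta$ therefore lie in $\Q(q)[\eta]$.
With $R$ and $A$ as in Proposition~\ref{rational}, put
\begin{equation}\label{KJ}
  K=\frac1{q-1}\Bigl(\frac{\Phi}{1+t}\,R-1\Bigr),\qquad
  J=\frac1{q+1}\Bigl(\frac{(1+t)\Phi}{1+\psi_2t}\,A-\delta\Bigr).
\end{equation}
In matrix expressions, here and in \eqref{M1}, $1$ stands for the
identity matrix indexed by the points of $X$. By \eqref{DL},
\eqref{pairingX} and Proposition~\ref{rational}, the last two terms of
\eqref{M1} are explicit series with coefficients in $\Q(q)$.

\begin{proposition}\label{count1}
  Assume \eqref{order}. Then $\#\MM_1$ equals the right side of
  \eqref{M1}, if $\int$ is read as the sum over elliptic curves $(E,o)$
  over $k$, each weighted by $1/|\Aut(E,o)|$.
\end{proposition}
\begin{proof}
  The core of a prestable curve of genus one is its smallest subcurve
  of genus one. A stable map is obtained from its restriction to the
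  core by adding decorations. A smooth core has a rational point, so it
  is isomorphic to an elliptic curve $E$, and as an unpointed curve it
  has $\eta\,|\Aut(E,o)|$ automorphisms. Only the undecorated constant
  maps are unstable. This gives the first term of \eqref{M1}.

  Otherwise, the core is a cycle of $l\ge1$ rational curves. Its dual
  graph has $2l$ identifications with the standard $l$-gon. The total
  weight is thus the average, over the dihedral group of order $2l$, of
  the weights of the labelled cycles on which Frobenius acts by a given
  element. A decorated rational component with two ordered rational
  branches at the nodes has weight $K$, since $(\P^1,0,\infty)$ has
  $q-1$ automorphisms. If the two branches are conjugate, it has weight
  $J$, since $(\P^1,\xi)$ has $q+1$ automorphisms. In both cases,
  \eqref{KJ} omits exactly the undecorated constant maps.

  If $l=jd$, there are $\varphi(d)$ rotations of order $d$. For such a
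  rotation, the cycle is determined by a chain of $j$ components over
  $k_d$, leading from a point $x\in X(k_d)$ to $\sigma^cx$, where $c$
  depends on the rotation and is prime to $d$. By Lemma~\ref{rotate},
  the rotations contribute
  \begin{equation*}
    \sum_{d,j\ge1}\frac{\varphi(d)}{2jd}\,\tr_d\bigl((\psi_dK)^j\bigr),
  \end{equation*}
  which is the second term of \eqref{M1}.

  For a reflection, the cycle is determined by a chain of $j\ge0$
  components over $k_2$, and by the two places at which the axis meets
  the cycle. Each of these is either a node with conjugate branches, of
  weight $\delta$, or a component of weight $J$. When $l$ is odd, all
  $l$ reflections fix a node and a component. When $l$ is even, $l/2$
  reflections fix two nodes, and $l/2$ fix two components. The
  reflections therefore contribute
  \begin{equation*}
    \frac12\sum_{j\ge0}\langle\delta,(\psi_2K)^jJ\rangle
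    +\frac14\sum_{j\ge1}\langle\delta,(\psi_2K)^j\delta\rangle
    +\frac14\sum_{j\ge0}\langle J,(\psi_2K)^jJ\rangle .
  \end{equation*}
  As $K$ is symmetric and $\langle\delta,\delta\rangle=[X]$, this is
  the last term of \eqref{M1}.
\end{proof}

The calculation for cycles did not use \eqref{order}.

\section{Purity in genus one}

We return to the complex numbers, and place no restriction on $G$. This
section is independent of the preceding ones.

\begin{theorem}\label{purity}
  For every flag variety $X$ and all $n$, $\beta$ and $i$, the mixed
  Hodge structure on $H^i(\Mbar_{1,n}(X,\beta))$ is pure of weight $i$.
\end{theorem}

We will enlarge the moduli space by allowing $X$ to be twisted by an
$N$-bundle. The larger space is still singular, but its Bia\l
ynicki-Birula strata are smooth. An Euler class then recovers the
cohomology of the original space.

It is enough to treat $n\ge1$. Indeed, suppose that $\beta\ne0$, let
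$\pi:\Mbar_{1,1}(X,\beta)\to\Mbar_{1,0}(X,\beta)$ be the universal
curve, and let $D$ be an ample class on $X$. Integration over the
fibres takes $\pi^*a\cup\operatorname{ev}^*D$ to $(D\cdot\beta)a$, so
$\pi^*$ is injective.

Let $\CS$ be the stack $\Mbar_{1,1}$, with universal curve $(\CE,o)$,
and let $\CL$ be the line bundle on $\CS$ with fibre $H^1(E,\CO)$. Let
$\CA\to\CS$ classify $N$-bundles on $E$ with a trivialization at $o$.
Filter $N$ by a central series of $B$-stable subgroups whose quotients
are root groups. We have
\begin{equation*}
  H^0(E,\CO(-o))=H^2(E,\CO(-o))=0,\qquad H^1(E,\CO(-o))=H^1(E,\CO).
\end{equation*}
It follows that these bundles have no automorphisms, and that
$\CA\to\CS$ is a tower of torsors under the line bundles
$\CL\otimes\mathfrak g_\alpha$, $\alpha>0$. In particular, it is smooth
and affine. The group $B$ acts on $\CA$ through its action on $N$ by
conjugation, and fixes the zero section $\CS\subset\CA$ defined by the
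trivial bundle. Locally on $\CS$, the torsors have $T$-equivariant
sections, so $\CA$ is $T$-equivariantly isomorphic to
$\CL\otimes\mathfrak n$.

Let $\CX\to\CE\times_\CS\CA$ be the bundle with fibre $X$ associated to
the universal $N$-bundle. It carries a compatible action of $B$. Let
$\CY$ be the stack which classifies the following data:
\begin{itemize}
\item a prestable curve $(C,x_1,\dots,x_n)$ of genus one, with
  stabilization $c:(C,x_1)\to(E,o)$;
\item a point $a$ of $\CA$ over $(E,o)$;
\item a stable map $f:C\to\CX_a$ which lifts $c$ and has class $\beta$.
\end{itemize}
The class is measured by the line bundles associated to characters of
$P$. The stack of stable maps to the fibres of $\CX\to\CA$, of a fixed
degree, is proper over $\CA$ \cite{AV}. It maps to the stack of
one-pointed stable maps to the fibres of $\CE\to\CS$, and $\CY$ is open
and closed in its pullback along the section given by the identity of
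$E$. Thus $\CY$ is a Deligne--Mumford stack, proper over $\CA$, with an
action of $B$. The component of $C$ which is not contracted by $c$
satisfies the stability condition automatically. Hence the restriction
of $\CY$ to the zero section is $\Mbar_{1,n}(X,\beta)$.

Let $Y$ be the coarse moduli space of $\CY$. We let $\C^*$ act through
a regular dominant cocharacter, chosen to have the same fixed points as
$T$ in $\Mbar_{1,n}(X,\beta)$. As $s\in\C^*$ tends to $0$, it contracts
$\CA$ to the zero section. By properness, every point of $Y$ has a
limit, and all fixed points lie in $\Mbar_{1,n}(X,\beta)$. For a
connected component $\Gamma$ of the fixed locus, let $Y_\Gamma$ be the
set of points whose limit lies in $\Gamma$.

\begin{lemma}\label{filter}
  The space $Y$ has an equivariant immersion into a projective space
  with a linear action of $\C^*$. Consequently, the sets $Y_\Gamma$ are
  the successive differences in a filtration of $Y$ by closed subsets,
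  and $Y_\Gamma$ deformation retracts onto $\Gamma$.
\end{lemma}
\begin{proof}
  The stack $\CX$ is smooth and quasi-projective over
  $\CE=\Mbar_{1,2}$. Its coarse space is therefore normal and
  quasi-projective, and by Sumihiro's theorem it embeds equivariantly
  in some $\P^m$. Composition gives an equivariant morphism from $Y$ to
  a finite union of spaces $\Mbar_{1,n}(\P^m,e)$. This morphism is
  quasi-finite, because the image of a curve determines $a$ up to
  isomorphism, and $\CX_a\to\P^m$ is finite. The ample determinant line
  bundles on $\Mbar_{1,n}(\P^m,e)$ constructed in \cite[Section 4]{FP}
  are linearized for $\operatorname{GL}_{m+1}$. They pull back to an
  ample linearized line bundle on $Y$, which gives the immersion. The
  other assertions follow by restriction from projective space.
\end{proof}

\begin{lemma}\label{smooth}
  The reduced substack $\CY_\Gamma\subset\CY$ lying over $Y_\Gamma$ is
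  smooth.
\end{lemma}
\begin{proof}
  The singular locus is closed and invariant, so it suffices to
  consider a point $f:C\to X$ of $\Gamma$. After passing to a finite
  cover, $\C^*$ acts on $C$ so that $f$ is equivariant. It acts
  trivially on the stable curve $(E,o)$, and so on
  $H^1(C,\CO)=H^1(E,\CO)$.

  The deformations of the pair $(C,a)$ are unobstructed. Given such a
  deformation, the obstruction to extending $f$ lies in
  $H^1(C,f^*T_X)$, and we may change it by varying $a$. Hence
  \begin{equation*}
    \Ob=\operatorname{coker}\bigl(H^1(C,\CO)\otimes\mathfrak n
    \to H^1(C,f^*T_X)\bigr)
  \end{equation*}
  is an equivariant obstruction space for $\CY$ at $f$.

  We claim that all weights of $\Ob$ are negative. The map $\mathfrak
  g\otimes\CO_C\to f^*T_X$ is surjective, and $C$ is a curve, so $\Ob$
  is a quotient of $H^1(C,\CO)\otimes\mathfrak g/\mathfrak n$. Thus it
  has no positive weights. To exclude zero, we use the normalization
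  sequence, as in \cite{GraberP}:
  \begin{equation*}
    \bigoplus_{\text{nodes }x}T_{f(x)}X\to H^1(C,f^*T_X)\to
    \bigoplus_jH^1(\widetilde C_j,f^*T_X)\to0 .
  \end{equation*}
  A rational component contributes nothing on the right, since $T_X$ is
  generated by global sections. A component of genus one is contracted
  to a fixed point $x'$, and contributes $H^1(\CO)\otimes T_{x'}X$. The
  nodes also map to fixed points. The tangent weights of $X$ at its
  fixed points are nonzero, which proves the claim.

  Say that a function $\phi$ has weight $j$ if
  $\phi(s\cdot x)=s^j\phi(x)$. Choose a minimal equivariant
  presentation $O=\C[[\xi_1,\dots,\xi_m]]/I$ of the universal
  deformation ring, in which each $\xi_i$ has a weight. The space of
  generators $I/(\xi_1,\dots,\xi_m)I$ is an equivariant quotient of the
  space of linear functions on $\Ob$. Hence $I$ is generated by
  functions of negative weight. Every monomial of negative weight is
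  divisible by a variable of negative weight. The quotient $O^+$ of $O$
  by all functions of negative weight is therefore a power series ring.

  It remains to identify $O^+$ with the complete local ring of
  $\CY_\Gamma$. In an invariant affine chart of the projective space of
  Lemma~\ref{filter}, centred at $f$, the set $Y_\Gamma$ is cut out in
  $Y$ near $f$ by the coordinates of negative weight. Let $\mathfrak
  a\subset O$ be the ideal that they generate. The ring $O$ is finite
  over the complete local ring of $Y$, so $O/\mathfrak a$ is finite
  over the power series ring in the remaining coordinates. Its weights
  are thus bounded below, and its elements of negative weight are
  nilpotent. It follows that $(O/\mathfrak a)_{\mathrm{red}}=O^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
  The group $H^i(Y_\Gamma)\cong H^i(\Gamma)$ has weights at least $i$
  by Lemma~\ref{smooth}, and at most $i$ because $\Gamma$ is compact.
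  By Poincar\'e duality, $H^i_c(Y_\Gamma)$ is also pure of weight $i$.
  The space $\widetilde Y=G\times_BY$ is a product over each Schubert
  cell of $\CB$. By Lemma~\ref{filter}, it has a filtration by closed
  subsets whose differences are of the form $\A^j\times Y_\Gamma$. The
  long exact sequences show that $H^i_c(\widetilde Y)$ is pure of
  weight $i$.

  Write $M=\Mbar_{1,n}(X,\beta)$ and $\nu=\dim\CB$. Since $G$ acts on
  $M$, the compact subspace $G\times_BM$ of $\widetilde Y$ is
  isomorphic to $\CB\times M$. Restriction followed by integration over
  $\CB$ gives a morphism of mixed Hodge structures
  \begin{equation}\label{onto}
    H_c^{i+2\nu}(\widetilde Y)\to H^{i+2\nu}(\CB\times M)\to H^i(M)(-\nu).
  \end{equation}
  We complete the proof by showing that it is surjective.

  The subspace $\CB\times M$ is the preimage of the zero section
  $\CB\times\CS$ in the smooth stack $G\times_B\CA$. This section has
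  codimension $\nu$, and its normal bundle is
  $(G\times_B\mathfrak n)\boxtimes\CL=T^*\CB\boxtimes\CL$. Its Thom
  class pulls back to a class
  \begin{equation*}
    \Theta\in H^{2\nu}_{\CB\times M}(\widetilde Y),
  \end{equation*}
  whose restriction to $\CB\times M$ is $c_\nu(T^*\CB\boxtimes\CL)$.
  Cohomology with supports in $\CB\times M$ is a module over
  $H^*(\CB\times M)$, and maps to $H^*_c(\widetilde Y)$. Thus each
  $a\in H^i(M)$ gives a class $a\cup\Theta\in
  H_c^{i+2\nu}(\widetilde Y)$. Its image under \eqref{onto} is
  \begin{equation*}
    a\int_\CB c_\nu(T^*\CB)=(-1)^\nu\,|W|\,a . \qedhere
  \end{equation*}
\end{proof}

The last step is where genus one is essential. In genus $g$, the normal
bundle would have rank $g\dim\CB$.

\section{The Betti numbers}

The polynomials $V_j=\omega^j+\omega^{j-1}\bar\omega+\dots+\bar\omega^j$,
$j\ge0$, form a basis of $\Q(q)[\eta]$ over $\Q(q)$. Let $\kappa_j$ be
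the dimension of the space of cusp forms of weight $j$ for
$\operatorname{SL}_2(\Z)$. With $q=\uu\vv$, define a $\Q(q)$-linear
functional by
\begin{equation}\label{ES}
  \int V_j=
  \begin{cases}
    q, & j=0,\\
    0, & j\text{ odd},\\
    -1-\kappa_{j+2}\,(\uu^{j+1}+\vv^{j+1}), & j>0\text{ even}.
  \end{cases}
\end{equation}
By the Eichler--Shimura isomorphism, this is the Serre characteristic
of $\mathcal M_{1,1}$ with coefficients in the $j$th symmetric power of
the standard local system; see \cite{Getzler:MHM}. Hence $\int\eta^j$
is the Serre characteristic of the $j$th fibre power $\CE^j$ of the
universal elliptic curve over $\mathcal M_{1,1}$.

\begin{theorem}\label{main}
  Formula \eqref{M0} holds for every flag variety $X=G/P$. If $G$ has
  no factor of type $G_2$, $F_4$ or $E_8$, then \eqref{M1} holds, with
  $\int$ defined by \eqref{ES}. For $g=0,1$, the part of degree $n$ in
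  the power sums of the coefficient of $z^\beta\uu^a\vv^b$ in $\MM_g$
  is
  \begin{equation*}
    (-1)^{a+b}\ch\bigl(H^{a+b}(\Mbar_{g,n}(X,\beta))^{a,b}\bigr).
  \end{equation*}
  These formulas therefore determine all Betti and Hodge numbers,
  together with the action of $S_n$.
\end{theorem}
\begin{proof}
  We use a theorem of Katz \cite[Theorem 6.1.2]{Katz}: if two integral
  linear combinations of separated schemes of finite type over
  $\Z[1/m]$ have the same number of points over every finite field of
  characteristic prime to $m$, then they have the same Serre
  characteristic in $\Z[\uu,\vv]$.

  Fix $n$ and $\beta$. Let $\Sigma\subset S_n$ be a Young subgroup, and
  let $h_\Sigma$ be the corresponding product of complete symmetric
  functions. The inner product of $h_\Sigma$ with the coefficient of
  $z^\beta$ in $\MM_g$ is the Serre characteristic of
  $\Mbar_{g,n}(X,\beta)/\Sigma$. The same inner product for $\#\MM_g$
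  is the weighted number of $k$-points of the quotient stack, which
  equals the number of $k$-points of its coarse space.

  By Propositions \ref{count0} and \ref{count1}, outside finitely many
  characteristics this number is a fixed linear combination, with
  coefficients in $\Q(q)$, of $1$ and the numbers of points of the
  coarse spaces of the $\CE^j$. Clear denominators, replace powers of
  $q$ by affine spaces, and apply Katz's theorem. As $\Q[\uu,\vv]$ is a
  domain, we may divide by the denominators again. The $h_\Sigma$ span
  the symmetric functions of degree $n$, so \eqref{M0} and \eqref{M1}
  follow.

  The remaining assertions express purity. It holds in genus zero
  because the stack is smooth and proper \cite{FP}, and in genus one by
  Theorem~\ref{purity}.
\end{proof}

The proof of purity also gives information for the three excluded
types.

\begin{corollary}
  Let $X$ be any flag variety. Then $H^{2i}(\Mbar_{1,n}(X,\beta))$ has
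  Hodge type $(i,i)$, and $H^i(\Mbar_{1,n}(X,\beta))=0$ for odd $i<11$.
\end{corollary}
\begin{proof}
  The torus $T$ has finitely many fixed points and invariant curves in
  $X$. Each $\Gamma$ is therefore a finite quotient of a product of
  spaces $\Mbar_{0,m}$ and at most one space $\Mbar_{1,m}$
  \cite{Kontsevich,GraberP}. By Theorem~\ref{main} for a point, its
  Hodge types $(a,b)$ satisfy $a=b$, or else $|a-b|$ is odd and at
  least $11$. This condition is preserved by duals, Tate twists,
  extensions and subquotients. The proof of Theorem~\ref{purity} shows
  that it holds for $\Mbar_{1,n}(X,\beta)$.
\end{proof}

\appendix

\section{Calculation for the quadric threefold}

Let $X\subset\P^4$ be the smooth quadric, so that
$G=\operatorname{SO}_5$ and $[X]=1+q+q^2+q^3$. We take $n=0$, by
setting all $p_j$ to zero. The four sets $I(w)$ are nested, and the
successive values of $y_\alpha$ are $y_1=qz$, $y_2=q^3z^2$ and
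$y_3=q^2z$. From \eqref{Z0} and \eqref{rooted},
\begin{align*}
  Z_0/[X]&=1+(q^3-q)z+(q^6-q^3)z^2+\cdots,\\
  \mm&=(q+1)z+(q^4+2q^3+4q^2+2q+1)z^2+\cdots .
\end{align*}
The coefficient of $z^2$ in \eqref{M0} is
$(q^2+1)(q^4+2q^3+3q^2+2q+1)$.

With $r_j=\zeta(y_j)/\zeta(y_j/q)$, formula \eqref{Z1} reads
\begin{align*}
  \frac{Z_1}{[X]}&=\frac1{(1+qz)(1+q^2z)}\Bigl(1+(q+q^2)z\,r_1\,
  \frac{1+q^3z^2r_2}{1+q^3z^2}+q^3z^2\,r_1r_2r_3\Bigr)\\
  &=1+(q^3-q)\eta\,z^2+(q^3-q)\eta\,(q^2+q+1-\eta)\,z^3+\cdots .
\end{align*}
This agrees with the geometry: the lines on $X$ are parametrized by
$\P^3$, and since $X$ contains no plane, every map of degree $2$ or $3$
from an elliptic curve covers a line.

The coefficient of $z$ in $K$ is $q+1$ on the diagonal, $1$ at pairs of
distinct points on a line of $X$, and $0$ elsewhere. The coefficient of
$z$ in $J$ is $q+1$ on $X(k)$, $1$ at the other points of lines defined
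over $k$, and $0$ elsewhere. The coefficient of $z^2$ in $K$ is
$q^4+4q^3+4q^2$ on the diagonal, and that in $J$ is $q^4+4q^3+4q^2+2q$
on $X(k)$. After division by $[X]$, the three terms of \eqref{M1}
contribute
\begin{gather*}
  q^5+4q^4+5q^3+2q^2+q,\\
  \tfrac12(q^4+4q^3+6q^2+q+1),\qquad
  \tfrac12(q^4+4q^3+6q^2+3q+1)
\end{gather*}
to the coefficient of $z^2$. Hence
\begin{equation*}
  \Serre\bigl(\Mbar_{1,0}(X,2)\bigr)
  =(1+q+q^2+q^3)(1+3q+8q^2+9q^3+5q^4+q^5).
\end{equation*}
The table lists the even Betti numbers; the odd ones vanish.
\begin{equation*}
  \begin{tabular}{|c|l|l|}\hline
    degree & genus $0$ & genus $1$\\ \hline
    $1$ & $(1,1,1,1)$ & $(1,3,4,4,3,1)$\\
    $2$ & $(1,2,4,4,4,2,1)$ & $(1,4,12,21,25,23,15,6,1)$\\ \hline
  \end{tabular}
\end{equation*}
The last entry shows that Poincar\'e duality may fail in genus one,
although the cohomology is pure. Its sum, $108$, agrees with the Euler
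characteristic of the torus fixed locus. The graphs with one edge
contribute $24$, the paths with two edges contribute $48$ or $32$
according as the vertex of genus one is in the middle or at an end, and
the cycles contribute $4$.

\end{document}
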